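\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{mainpro}[mainthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{defis}{Definition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof of Haettel's theorem on coarse medians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{center}
\begin{minipage}{0.8\textwidth}
\textsc{Abstract.} Haettel proved that a symmetric space of non-compact type or a thick affine building is coarse median exactly when its spherical type is $A_1^r$. We give a short proof. Once we have passed to an asymptotic cone, the tools are Lebesgue's covering theorem, Rademacher's theorem and the Brouwer degree. The argument needs neither finite rank nor local convexity of the median.
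\end{minipage}
\end{center}

\section*{Introduction}

A median is a ternary operation obeying the same identities as the map which selects the middle one of three real numbers. Trees, CAT(0) cube complexes and their products carry natural medians. Bowditch~\cite{B1} introduced a large-scale version, which also exists on hyperbolic spaces and on mapping class groups.

\begin{defis}[Bowditch]
A \emph{coarse median} on a metric space $(X,d)$ is a map $\mu:X^3\to X$ with the following two properties, for some $k\geq 1$ and some $h:\N\to[0,\infty)$.
\begin{itemize}
\item The inequality
\[ d(\mu(a,b,c),\mu(a',b',c'))\leq k\big(d(a,a')+d(b,b')+d(c,c')\big)+h(0) \]
holds throughout $X$.
\item Every non-empty $A\subset X$ with at most $p$ points admits maps $\pi:A\to\Pi$ and $\lambda:\Pi\to X$, where $\Pi$ is a finite median algebra, such that
\[ d(a,\lambda\pi a)\leq h(p),\qquad d(\lambda\mu_\Pi(x,y,z),\mu(\lambda x,\lambda y,\lambda z))\leq h(p) \]
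for $a\in A$ and $x,y,z\in\Pi$.
\end{itemize}
\end{defis}

Answering a question of Bowditch, Haettel~\cite{H} determined which symmetric spaces and buildings have a coarse median. Our purpose is to give a simpler proof of his results, which are the next two theorems. The conventions on buildings are those of Kleiner and Leeb, recalled in Section~\ref{sec:ultra}.

\begin{mainthm}\label{thm:lip}
A thick affine building whose spherical type is not $A_1^r$ carries no Lipschitz median.
\end{mainthm}

In~\cite{H} the median is also required to be locally convex.

\begin{mainthm}\label{thm:coarse}
A symmetric space of non-compact type, or a thick affine building, admits a coarse median if and only if it has spherical type $A_1^r$.
\end{mainthm}

No equivariance and no bound on the rank of $\Pi$ is assumed. The applications to CAT(0) cube complexes and to lattices are deduced from this theorem in~\cite[Section~5]{H}, and we do not repeat them.

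\medskip

Both theorems come from the following statement, whose terms are defined in Section~\ref{sec:ultra}.

\begin{mainpro}\label{pro:main}
If an affine building of rank $r$ contains an $r$-flat which branches in $r+1$ directions, then it carries no Lipschitz median.
\end{mainpro}

Haettel's proof builds a convex biLipschitz cube out of walls, identifies the rank of the median with the separation dimension, and places part of the cube in an apartment using Kleiner and Leeb's theory of top-dimensional topological flats. It then differentiates, and studies the gate projection onto a convex apartment. Munro and Petyt~\cite{MP} recover Theorem~\ref{thm:coarse} from a general obstruction, which they call richly branching flats. They use Bowditch's change of metric~\cite{B2}, which turns the cone into a median metric space, Haettel's equality between rank and separation dimension, and Bowditch's description of top-dimensional flats.

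We use none of these structural results, and we never show that a piece of a flat is convex. Instead we construct $r$ real-valued median maps, one at a time, which restrict to linear coordinates on the flat. Near any point off the flat, the resulting map to $\R^r$ takes its values in finitely many coordinate hyperplanes. By a degree argument, branching can then occur in only $r$ directions.

Several ideas are borrowed. Passing to asymptotic and tangent cones, differentiating, and playing a projection onto the flat against the dimension of the building are all due to Haettel. The hypothesis of $r+1$ branching directions is that of Munro and Petyt. Comparing the breadth of a topological lattice with its dimension, as in Lemma~\ref{lem:separate}, goes back to Dyer and Shields~\cite{DS} and Anderson~\cite{A}. Totally ordered subintervals in finite rank are also a known device: see the proof of~\cite[Proposition~G]{H}, and~\cite[Theorem~5.3]{M}.

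\medskip

\textbf{Organization of the paper:} Section~\ref{sec:median} contains what we need about median algebras. Section~\ref{sec:ultra} treats ultralimits and reduces the two theorems to Proposition~\ref{pro:main}. The coordinates are constructed in Section~\ref{sec:coord}, and the proposition is proved in Section~\ref{sec:proof}.

\section{Median algebras}\label{sec:median}

\begin{defi}
A \emph{median algebra} is a set $X$ with a symmetric map $\mu:X^3\to X$, its \emph{median}, subject to the identities
\[ \mu(a,a,b)=a,\qquad \mu(a,b,\mu(x,y,z))=\mu(\mu(a,b,x),\mu(a,b,y),z). \]
A map between median algebras is \emph{median} if it commutes with the medians. On a metric space, a median is \emph{Lipschitz} if it is $k$-Lipschitz in each variable for some $k\geq1$.
\end{defi}

The median of $\R$ is the middle value, and that of $\R^r$ is taken coordinatewise. We write $I(a,b)=\{x\in X\mid \mu(a,b,x)=x\}$. The following facts are classical.

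\begin{lem}\label{lem:lattice}
Let $a,b$ be points of a median algebra $X$.
\begin{enumerate}
\item The operations $x\wedge y=\mu(a,x,y)$ and $x\vee y=\mu(b,x,y)$ make $I(a,b)$ a distributive lattice, with minimum $a$ and maximum $b$. If $x\leq y\leq z$, then $\mu(x,y,z)=y$.
\item If $c\leq e$ in $I(a,b)$, then $\mu(c,e,\cdot)$ is a median retraction of $X$ onto $[c,e]=\{x\in I(a,b)\mid c\leq x\leq e\}$. It sends $a$ to $c$ and $b$ to $e$.
\end{enumerate}
\end{lem}

\begin{proof}
Every median algebra embeds in a power $\{0,1\}^S$ with the majority operation, since its points are separated by walls~\cite[Lemma~6.1]{B1}. View the points of $X$ as subsets of $S$, flipping coordinates so that $a=\emptyset$. Then $I(a,b)$ consists of the points of $X$ contained in $b$, the operations $\wedge,\vee$ are $\cap,\cup$, and $\mu(c,e,x)=c\cup(e\cap x)$. All the assertions follow.
\end{proof}

\section{Ultralimits of buildings and medians}\label{sec:ultra}

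Affine buildings are the Euclidean buildings of~\cite{KL}, discrete or not. They are CAT(0) spaces, and their rank is the dimension of their apartments. In a \emph{thick} building, every wall bounds at least three half-apartments with disjoint interiors, and the affine Weyl group is understood to be cocompact.

\begin{rmk}
Cocompactness is implicit in~\cite{H}, and the theorems fail without it. Indeed, in the Euclidean cone over a thick generalized triangle, one can open each sector to a right angle. This gives a biLipschitz homeomorphism onto a CAT(0) square complex.
\end{rmk}

Fix a non-principal ultrafilter $\omega$ on $\N$. We use the following results of Kleiner and Leeb.

\begin{thm}[{\cite[Theorem~1.2.1 and Section~5]{KL}}]\label{thm:KL}\
\begin{enumerate}
\item An asymptotic cone of a symmetric space of non-compact type, or of a thick affine building, is a thick affine building of the same spherical type, whose affine Weyl group contains all translations.
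\item If $(X,d)$ is an affine building of rank $r$ and $p\in X$, the tangent cone $\lim_\omega(X,nd,p)$ is an affine building of rank $r$.
\end{enumerate}
\end{thm}

\begin{defi}
Let $F\subset X$ be an \emph{$r$-flat}, that is, an isometric copy of Euclidean $\R^r$. Let $W$ be an affine hyperplane of $F$. A \emph{half-flat attached along $W$} is an isometric copy $H\subset X$ of a closed half-space of $\R^r$, with boundary $W$, such that $d(x,F)=d(x,W)$ for all $x\in H$.

We say that $F$ \emph{branches in $r+1$ directions} if there are $r+1$ pairwise non-parallel hyperplanes of $F$ such that a half-flat is attached along every translate of each of them.
\end{defi}

\begin{proof}[Proof that Proposition~\ref{pro:main} implies Theorems~\ref{thm:lip} and~\ref{thm:coarse}]
Let $X$ be a symmetric space of non-compact type or a thick affine building, of rank $r$. Suppose first that its type is not $A_1^r$. Let $F$ be an apartment in an asymptotic cone $X_\infty$.

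Some two simple reflections $s,t$ of the spherical Weyl group do not commute. Then $sts$ is a reflection which is not simple, so there are at least $r+1$ reflection hyperplanes. By Theorem~\ref{thm:KL}, every hyperplane $W\subset F$ parallel to one of them is a wall. The parallel set of a wall $W$ is the product of $W$ with a tree. In this tree $F$ gives a line, and by thickness $W$ gives a branch point on that line. A ray leaving the line at this point gives a half-flat attached along $W$. Thus $F$ branches in $r+1$ directions, and $X_\infty$ has no Lipschitz median by Proposition~\ref{pro:main}.

A Lipschitz median on $X$ would pass to $X_\infty$, so Theorem~\ref{thm:lip} follows. A coarse median on $X$ would also give a Lipschitz median on $X_\infty$, as Bowditch observed. Indeed, by the first condition in the definition it induces a $k$-Lipschitz ternary operation on $X_\infty$. Each median identity involves at most five points and holds in $\Pi$. By the two conditions, it therefore holds in $X$ up to an error depending only on $k$, $h(0)$ and $h(5)$. This error disappears in the cone. Hence $X$ has no coarse median.

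Suppose now that the type is $A_1^r$. Then $X$ is a product of $r$ rank one symmetric spaces or of $r$ real trees. Each factor is a geodesic hyperbolic space, so it has a coarse median~\cite[Theorem~2.1]{B1}. The product of these is a coarse median on $X$.
\end{proof}

It remains to prove Proposition~\ref{pro:main}. Fix $r$, and call $(X,\mu,F)$ a \emph{counterexample} if $X$ is an affine building of rank $r$, $\mu$ is a Lipschitz median on $X$, and $F$ is an $r$-flat which branches in $r+1$ directions. We identify $F$ with $\R^r$.

\begin{lem}\label{lem:tangent}
Let $(X,\mu,F)$ be a counterexample and let $p\in F$. There is a counterexample $(X',\mu',F')$ with the following property. For every Lipschitz median map $f:X\to\R$ such that $f|_F$ is differentiable at $p$, the differential $d_p(f|_F)$ is the restriction to $F'=\R^r$ of a Lipschitz median map $f':X'\to\R$.
\end{lem}

\begin{proof}
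Let $X'=\lim_\omega(X,nd,p)$, a building of rank $r$ by Theorem~\ref{thm:KL}. Let $\mu'$ and $F'$ be the ultralimits of $\mu$ and $F$. Then $\mu'$ is a Lipschitz median, and $v\mapsto(p+v/n)_n$ identifies $\R^r$ with $F'$. Let $W\subset\R^r$ be a hyperplane in one of the $r+1$ directions, and choose half-flats $H_n$ attached to $F$ along $p+W/n$. Their ultralimit is a half-flat attached to $F'$ along $W$, because distances to subsets pass to ultralimits. Finally, put $f'((x_n)_n)=\lim_\omega n(f(x_n)-f(p))$.
\end{proof}

\section{Existence of linear coordinates}\label{sec:coord}

The dimension of the building is used only through the next lemma.

\begin{lem}\label{lem:lebesgue}
Let $X$ be an affine building of rank $r$, and let $G:[0,1]^{r+1}\to X$ be continuous. Then some two opposite facets of the cube have intersecting images.
\end{lem}

\begin{proof}
The space $X$ has covering dimension $r$ \cite[Theorem~B]{K}. So the compact image of $G$ has a finite cover by arbitrarily small closed sets, with no point in more than $r+1$ of them. If the lemma failed, such a cover would pull back to a finite closed cover of $[0,1]^{r+1}$ with no member meeting two opposite facets. By Lebesgue's covering theorem~\cite[Theorem~IV~2]{HW}, some $r+2$ members would have a common point, a contradiction.
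\end{proof}

\begin{lem}\label{lem:separate}
Let $X$ be an affine building of rank $r$ with a $k$-Lipschitz median $\mu$, and let $a\neq b$ in $X$. There is a Lipschitz median map $f:X\to\R$ with $f(a)\neq f(b)$.
\end{lem}

\begin{proof}
We work in the lattice $I(a,b)$. Call $(c;e_1,\dots,e_n)$ an \emph{$n$-frame} if $c<e_i$ for all $i$ and $e_i\wedge e_j=c$ for $i\neq j$. For instance, $(a;b)$ is a $1$-frame.

There is no $(r+1)$-frame. Given one, apply $\mu(c,e_i,\cdot)$ to a geodesic to obtain a path $\gamma_i:[0,1]\to[c,e_i]$ from $c$ to $e_i$, and set
\[ G(t)=\gamma_1(t_1)\vee\dots\vee\gamma_{r+1}(t_{r+1}). \]
Distributivity gives $G(t)\wedge e_i=\gamma_i(t_i)$. This equals $c$ when $t_i=0$ and $e_i$ when $t_i=1$, contrary to Lemma~\ref{lem:lebesgue}.

So there is an $n$-frame with $n$ maximal. Put $e=e_n$. We claim that $[c,e]$ is totally ordered. If $u,v\in[c,e]$ were incomparable, then with $c'=u\wedge v$ the tuple
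\[ (c';\ e_1\vee c',\dots,e_{n-1}\vee c',\ u,\ v) \]
would be an $(n+1)$-frame. Indeed, for $i<n$ we have $e_i\wedge u=e_i\wedge v=e_i\wedge c'=c$. Hence $e_i\vee c'>c'$, and all the pairwise meets equal $c'$ by distributivity.

For $u\in[c,e]$, define
\[ \varphi(u)=\sup_{z\in X}d(c,\mu(c,u,z))=\sup_{v\in[c,u]}d(c,v). \]
The first expression shows that $\varphi(c)=0$ and that $\varphi$ is finite and $k$-Lipschitz. The second shows that $\varphi$ is non-decreasing and that $\varphi(e)>0$. A non-decreasing map between totally ordered sets preserves middle elements, so $\varphi$ is median. By Lemma~\ref{lem:lattice}, the map $f(x)=\varphi(\mu(c,e,x))$ is as required.
\end{proof}

\begin{pro}\label{pro:coord}
If a counterexample exists, then there is a counterexample $(X,\mu,F)$ with a Lipschitz median map $f:X\to\R^r$ whose restriction to $F$ is a linear isomorphism.
\end{pro}

\begin{proof}
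Let $j\in\{0,\dots,r\}$ be maximal such that some counterexample $(X,\mu,F)$ has Lipschitz median maps $f_1,\dots,f_j:X\to\R$ restricting to independent linear forms on $F$. We must show that $j=r$.

Otherwise these forms vanish on a common vector $v\neq0$ of $F$. Lemma~\ref{lem:separate} gives a Lipschitz median map $f_{j+1}$ with $f_{j+1}(0)\neq f_{j+1}(v)$. By Rademacher's theorem, $f_{j+1}|_F$ is differentiable almost everywhere. If its differential vanished on $v$ almost everywhere, it would be constant on almost every line parallel to $v$, and by continuity on all of them. So at some $p\in F$ the differential exists and does not vanish on $v$.

The differentials at $p$ of $f_1|_F,\dots,f_{j+1}|_F$ are therefore independent. By Lemma~\ref{lem:tangent}, this contradicts the maximality of $j$.
\end{proof}

\section{Proof of Proposition~\ref{pro:main}}\label{sec:proof}

Assume that a counterexample exists. Take $(X,\mu,F)$ and $f=(f_1,\dots,f_r)$ as in Proposition~\ref{pro:coord}, and let $k$ be a Lipschitz constant for $\mu$. From now on we identify $F$ with $\R^r$ by means of $f$, so that $f(q)=q$ for $q\in F$. A \emph{coordinate hyperplane} is a subset of $F$ of the form $\{q_i=\text{constant}\}$.

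\begin{lem}\label{lem:thin}
If $x,y\in X$ satisfy $k\,d(x,y)<d(x,F)$, then $f_i(x)=f_i(y)$ for some $i$.
\end{lem}

\begin{proof}
If not, $f(x)$ and $f(y)$ are opposite corners of an $r$-dimensional coordinate box $D\subset F$. For $q\in D$, put $s(q)=\mu(x,y,q)$. Since $f$ is median, $f(s(q))=q$. Moreover $s(q)\notin F$, because
\[ d(s(q),x)=d(\mu(x,y,q),\mu(x,x,q))\leq k\,d(x,y)<d(x,F). \]
Let $\gamma_q:[0,1]\to X$ be the constant speed geodesic from $q$ to $s(q)$. As $X$ is CAT(0), the map
\[ G:D\times[0,1]\to X,\qquad G(q,t)=\mu(q,s(q),\gamma_q(t)) \]
is continuous. We have $f(G(q,t))=q$, since $f(q)=f(s(q))=q$. So opposite facets in the first $r$ directions have disjoint images. The same is true in the last direction, since $G(q,0)=q\in F$ and $G(q,1)=s(q)\notin F$. This contradicts Lemma~\ref{lem:lebesgue}.
\end{proof}

\begin{lem}\label{lem:degree}
If a half-flat $H$ is attached to $F$ along $W$, then $W$ is a coordinate hyperplane.
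\end{lem}

\begin{proof}
Each $x\in H\setminus W$ is at positive distance from $F$. By Lemma~\ref{lem:thin}, it has a neighbourhood which $f$ maps into the union of the $r$ coordinate hyperplanes through $f(x)$. Countably many of these neighbourhoods cover $H\setminus W$. So $f(H\setminus W)$ lies in a countable union $E$ of coordinate hyperplanes.

Suppose that $W$ is not a coordinate hyperplane. Then $E\cap W$ has measure zero in $W$, and we can pick $w\in W\setminus E$. Let $F^+$ and $F^-$ be the closed half-spaces of $F$ bounded by $W$, and let $\sigma:F^-\to H$ be the isometry which fixes $W$ pointwise. Define a continuous map $g:F\to F$ by
\[ g=\mathrm{id}\ \text{ on }F^+,\qquad g=f\circ\sigma\ \text{ on }F^-. \]
Since $g(F^-\setminus W)\subset E$, every $q\in F\setminus E$ satisfies
\[ g^{-1}(q)=\{q\}\ \text{ if }q\in F^+,\qquad g^{-1}(q)=\emptyset\ \text{ if }q\notin F^+. \]

Let $B\subset F$ be an open ball centred at $w$. Then $w\notin g(\partial B)$, so the Brouwer degree $\deg(g,B,q)$ is defined and constant for $q$ near $w$. As $E$ has measure zero, there are points $q\notin E$ arbitrarily close to $w$ on both sides of $W$. For those in the interior of $F^+$ the degree is $1$, because $g$ is the identity near the only preimage. For those outside $F^+$ it is $0$. This is a contradiction.
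\end{proof}

Half-flats are attached to $F$ along $r+1$ pairwise non-parallel hyperplanes. By Lemma~\ref{lem:degree} all of these are coordinate hyperplanes, and coordinate hyperplanes have only $r$ directions. So no counterexample exists. This proves Proposition~\ref{pro:main}, and with it Theorems~\ref{thm:lip} and~\ref{thm:coarse}.\qed

\end{document}
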